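\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\V}{{\mathcal T}}
\newcommand{\Nil}{{\mathcal N}il}
\newcommand{\bT}{{\bar T}}
\newcommand{\bH}{{\bar H}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ra}{\rightarrow}

\begin{document}

\title[Schwartz's theorem on the Krull filtration]{An elementary proof of Schwartz's theorem on the Krull filtration of unstable modules}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A theorem of Schwartz says that an unstable module over the mod $p$ Steenrod algebra lies in stage $n$ of the Krull filtration exactly when it is killed by $n+1$ applications of Lannes' reduced $T$--functor. We deduce this, at all primes, from an Adem relation and the facts that $T$ is exact and commutes with suspension. The proof does not use the classification of injectives, the nilpotent filtration, functor categories, or the Noetherian property of finitely generated modules. We also give a short proof of Kuhn's description of the successive quotient categories.
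\end{abstract}

\maketitle

\section{Introduction}

Let $\U$ be the category of unstable modules over the mod $p$ Steenrod algebra. One measure of the size of such a module is its place in Gabriel's Krull filtration \cite{gabriel}
$$ 0 = \U_{-1} \subset \U_0 \subset \U_1 \subset \U_2 \subset \cdots .$$
Here $M$ belongs to $\U_n$ when its image in $\U/\U_{n-1}$ is locally finite, that is, a union of subobjects of finite length. Simple unstable modules are one dimensional, so $\U_0$ consists of the unions of finite modules.

Topologists know this filtration from Kuhn's nonrealization conjectures \cite{k95}. What makes it usable there is its description by means of Lannes' functor $T$. The proofs of that description in \cite{schwartz} and \cite{kuhn} draw on much of the structure theory of $\U$. Our purpose is to show that it can be proved before any of that theory is developed.

\subsection{Schwartz's theorem}

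Write $H = H^*(B\Z/p)$ and $\bH = \tilde H^*(B\Z/p)$, and let $T$ and $\bT$ be the left adjoints of the functors $-\otimes H$ and $-\otimes \bH$ on $\U$.

\begin{thm} \label{main thm}
For every prime $p$ and every $n \geq 0$, an unstable module $M$ lies in $\U_n$ if and only if $\bT^{n+1}M = 0$.
\end{thm}

The case $n=0$ is due to Lannes and Schwartz \cite{ls}, and is usually derived from their classification of the injectives in $\U$. The general case is \cite[Thm.~6.2.4]{schwartz}, where a proof is outlined. Kuhn \cite[\S5]{kuhn} gave a simpler one, which still needs the classification of injectives, the nilpotent filtration, and the Henn--Lannes--Schwartz description of $\U/\Nil$ as a category of functors \cite{hls}.

We replace these by one calculation. Let $\Omega$ be left adjoint to suspension. Lemma \ref{key lem} shows that an infinite, finitely generated module $L$ with $\Omega L$ finite has a nonzero submodule in common with $\bH$. It follows at once that a finitely generated module killed by $\bT$ is finite. After that, each implication in the theorem takes one paragraph.

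\subsection{The quotient categories}

Let $\Sigma_n\text{--}\U_0$ be the category of locally finite modules with an action of the symmetric group $\Sigma_n$, and let $F(m)$ be the free unstable module on a class of degree $m$. Permuting the factors of $\bH^{\otimes n}$ makes $\Sigma_n$ act on $\bT^n$. The following is \cite[Thm.~1.3]{kuhn}.

\begin{thm} \label{quotient thm}
The functor $\bT^n: \U_n \ra \Sigma_n\text{--}\U_0$ is left adjoint to the functor $N \mapsto (N \otimes F(1)^{\otimes n})^{\Sigma_n}$, and this adjunction induces an equivalence $\U_n/\U_{n-1} \simeq \Sigma_n\text{--}\U_0$.
\end{thm}

We prove this too without the structure theory. The only further property of $T$ needed is that it preserves tensor products.

\subsection{Organization of the paper}

Sections \ref{abelian sec} and \ref{unstable sec} state the results that we quote and draw a few immediate consequences. Theorem \ref{main thm} is proved in \S\ref{main sec}, and Theorem \ref{quotient thm} in \S\ref{quotient sec}. Each of those two sections ends with a comparison with earlier work.

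\section{Background: quotient categories} \label{abelian sec}

Let $\B \subset \U$ be localizing, i.e., closed under submodules, quotients, extensions and direct sums. By \cite[Ch.~III]{gabriel}, the quotient functor $\pi: \U \ra \U/\B$ is exact, preserves direct sums, and kills exactly the modules in $\B$. Moreover, every subobject of $\pi M$ is the image of a submodule of $M$. Taking partial sums of such submodules, one can lift any finite chain of subobjects of $\pi M$ to a chain in $M$.

Call $M$ \emph{$\B$--simple} if $\pi M$ is simple. This means that $M \notin \B$ and that, for each submodule $N$, either $N$ or $M/N$ is in $\B$.

\begin{lem} \label{simple lem}
Let $\C \supset \B$ be a localizing subcategory containing the finitely generated $\B$--simple modules. If $\pi M$ is locally finite, then $M \in \C$.
\end{lem}

\begin{proof}
A finitely generated submodule of a $\B$--simple module is $\B$--simple or in $\B$, so $\C$ contains all $\B$--simple modules. Lifting composition series shows that $\C$ contains each $N \subset M$ with $\pi N$ of finite length. The quotient of $M$ by the sum of these submodules lies in $\B$.
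\end{proof}

In \S\ref{quotient sec} we also use \cite[III.2, Prop.~5]{gabriel}: if an exact functor $\mathcal D \ra \mathcal E$ of abelian categories has a right adjoint and the counit is invertible, then it induces an equivalence from the quotient of $\mathcal D$ by its kernel to $\mathcal E$.

\section{Background: the functors $\Omega$ and $\bT$} \label{unstable sec}

\subsection{Conventions}

Elements of modules are homogeneous, and $M^{>d}$ is the submodule of $M$ spanned by the elements of degree greater than $d$. When $p=2$, put $\epsilon = 1$ and $P^i = Sq^i$. When $p$ is odd, put $\epsilon = 2$. Then $P^i$ has degree $\epsilon(p-1)i$, the polynomial generator $y \in H$ has degree $\epsilon$, and for $0<a<pb$ there is the Adem relation
\begin{equation} \label{adem}
P^aP^b = \sum_{0 \leq c \leq a/p} (-1)^{a+c}\binom{(p-1)(b-c)-1}{a-pc}P^{a+b-c}P^c.
\end{equation}

\subsection{The loop functor}

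Put $P_0x = P^jx$ if $|x| = \epsilon j$, and $P_0x = \beta P^jx$ if $p$ is odd and $|x| = 2j+1$. In both cases $P_0x$ has degree divisible by $\epsilon$. The elements $P_0x$ span a submodule $P_0M$ of $M$, and the left adjoint $\Omega$ of the suspension $\Sigma$ is given by
$$ \Sigma\Omega M = M/P_0M $$
\cite[\S1.7]{schwartz}. In particular, $\Sigma^s\Omega^sM$ is a quotient of $M$ for each $s \geq 0$.

\begin{lem} \label{omega lem}
{\bf (a)} If elements $x_i \in M^{>0}$ span $M/P_0M$, then the elements $P_0^kx_i$, $k \geq 0$, span $M^{>0}$. In particular, $\Omega M = 0$ implies $M^{>0} = 0$.

\noindent{\bf (b)} If $M$ is finitely generated, then so is each $\Omega^sM$, and $\Omega^sM = 0$ for large $s$.
\end{lem}

\begin{proof}
The operation $P_0$ is linear in each degree, is the identity in degree $0$, and raises positive degrees. So (a) follows by induction on degree. For (b), generators of $M$ map to generators of $\Omega M$ of degree one less.
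\end{proof}

\subsection{Lannes' functor}

We quote the basic properties of $T$ from \cite{lannes}; see also \cite[Ch.~3]{schwartz}. Only part (a) is used for Theorem \ref{main thm}.

\begin{thm} \label{lannes thm}
{\bf (a)} $T$ and $\bT$ are exact and commute with $\Sigma$.

\noindent{\bf (b)} The map $T^n(M \otimes N) \ra T^nM \otimes T^nN$, adjoint to the product of the units $M \ra T^nM \otimes H^{\otimes n}$ and $N \ra T^nN \otimes H^{\otimes n}$, is an isomorphism.
\end{thm}

\begin{lem} \label{T lem}
$\bT$ commutes with $\Omega$, preserves finitely generated modules, and kills modules concentrated in degree $0$.
\end{lem}

\begin{proof}
The functors $\bT$ and $\Omega$ commute because their right adjoints do. Next,
$$\Hom_{\U}(\bT F(m),N) = (N \otimes \bH)^m = \bigoplus_{i<m}N^i,$$
so $\bT F(m) = \bigoplus_{i<m}F(i)$. This is finitely generated, and vanishes for $F(0) = \Z/p$. The other two claims follow, since $\bT$ preserves sums and surjections.
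\end{proof}

\section{Proof of Theorem \ref{main thm}} \label{main sec}

We start with the calculation.

\begin{lem} \label{key lem}
If $\Omega L$ is finite and $L^{>0}$ is infinite, then $L$ has a submodule isomorphic to $\langle y^{p^r}, y^{p^{r+1}}, \dots \rangle \subset \bH$, for some $r \geq 0$.
\end{lem}

\begin{proof}
By Lemma \ref{omega lem}(a), $L^{>0}$ is spanned by finitely many sequences
$$x_i,\ P_0x_i,\ P_0^2x_i,\ \dots,$$
and at least one of them never reaches zero. Choose $d$ at least as large as the degrees of all the $x_i$, and of all nonzero terms of those sequences that do reach zero. Then $L^{>d}$ is spanned by the set $X$ of nonzero terms of degree greater than $d$. This set is nonempty and closed under $P_0$.

Each $x \in X$ is a value of $P_0$, so $|x| = \epsilon mp^r$ for some $r \geq 0$ and some $m$ prime to $p$. Applying $P_0$ does not change $m$, so only finitely many values of $m$ occur. Fix $x \in X$ with $m$ as large as possible. Then
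\begin{equation} \label{gap}
(L^{>d})^{\epsilon j} = 0 \quad \text{whenever the prime to $p$ part of $j$ exceeds $m$.}
\end{equation}

We claim that $m=1$. If not, apply (\ref{adem}) to $x$, with $a = p^r$ and $b = (m-1)p^r$. The element $P^bx$ has degree $\epsilon(p(m-1)+1)p^r$, and $p(m-1)+1 > m$. So $P^bx = 0$ by (\ref{gap}). For $0<c<p^r$, the element $P^cx$ has degree $\epsilon j$, where $j = mp^r+(p-1)c$ is greater than $mp^r$ and is not divisible by $p^r$. So $P^cx = 0$, again by (\ref{gap}). Only the term $c=0$ is left, and $P^{a+b}x = P_0x$, so
$$ \binom{(p-1)(m-1)p^r-1}{p^r}P_0x = 0.$$
By Lucas' theorem, $\binom{q}{p^r} \equiv \lfloor q/p^r \rfloor \pmod p$ for all $q \geq 0$. Our coefficient is therefore congruent to $(p-1)(m-1)-1 \equiv -m$, a unit mod $p$. Since $P_0x \neq 0$, this is a contradiction.

Thus $L^{>d}$ is concentrated in the degrees $\epsilon p^k$. Let $z \in L^{>d}$ have degree $\epsilon p^k$. For reasons of degree, $P^iz = 0$ when $0<i<p^k$, and $\beta z = 0$ when $p$ is odd. By instability, $P^iz = 0$ when $i>p^k$. The same equations hold for $y^{p^k}$. Hence $y^{p^{r+k}} \mapsto P_0^kx$, for $k \geq 0$, defines an embedding of unstable modules.
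\end{proof}

\begin{prop} \label{finite prop}
A finitely generated unstable module $M$ with $\bT M = 0$ is finite.
\end{prop}

\begin{proof}
Suppose $M$ is infinite. By Lemma \ref{omega lem}(b), there is a largest $s$ for which $L = \Omega^sM$ is infinite, and $L^0$ is finite because $L$ is finitely generated. Lemma \ref{key lem} gives a submodule $K \subset L$ with
$$\Hom_{\U}(\bT K,\Z/p) = \Hom_{\U}(K,\bH) \neq 0.$$
But exactness gives $\bT K \subset \bT L = \Omega^s\bT M = 0$.
\end{proof}

Now let $\V_n$ be the full subcategory of modules killed by $\bT^{n+1}$. It is localizing, as $\bT$ is exact and preserves sums. We show that $\U_n = \V_n$ by induction, starting from $\U_{-1} = 0 = \V_{-1}$. (This also shows that each $\U_n$ is localizing, so that the next stage is defined.) Fix $n \geq 0$, and let $\B = \U_{n-1} = \V_{n-1}$, the kernel of $\bT^n$.

\begin{proof}[Proof that $\V_n \subseteq \U_n$]
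Every module is the union of its finitely generated submodules, so it is enough to show that $\pi M$ has finite length when $M \in \V_n$ is finitely generated. In that case $\bT^nM$ is finitely generated and killed by $\bT$, hence finite by Proposition \ref{finite prop}. A strictly increasing chain of length $l$ in $\pi M$ lifts to a chain $M_0 \subset \dots \subset M_l$ in $M$ with all $\bT^n(M_i/M_{i-1}) \neq 0$. By exactness, the $\bT^nM_i$ form a strictly increasing chain in $\bT^nM$. So $l \leq \dim \bT^nM$.
\end{proof}

\begin{proof}[Proof that $\U_n \subseteq \V_n$]
By Lemma \ref{simple lem}, it is enough to show that a finitely generated $\B$--simple module $M$ lies in $\V_n$. By Lemma \ref{omega lem}(b), there is a largest $s$ for which $L = \Omega^sM$ is not in $\B$. Then $\Omega\bT^nL = \bT^n\Omega L = 0$. So $\bT^nL$ is concentrated in degree $0$, and $\bT^{n+1}L = 0$. Since $\bT$ commutes with $\Sigma$, the quotient $\Sigma^sL$ of $M$ lies in $\V_n$ but not in $\B$. As $M$ is $\B$--simple, the kernel of $M \ra \Sigma^sL$ must lie in $\B \subset \V_n$. Hence $M \in \V_n$.
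\end{proof}

This completes the proof of Theorem \ref{main thm}.

\begin{rem}
The closest argument known to us is Kuhn's \cite[\S5]{kuhn}. Like ours, it uses Theorem \ref{lannes thm}(a) and the formula for $\Omega$. It also uses:
\begin{enumerate}
\item the classification of the injectives in $\U$, for the case $n=0$;
\item that $\U$ is locally Noetherian;
\item the nilpotent filtration, and its finiteness for finitely generated modules;
\item that finitely generated modules have finite length in $\U/\Nil$, which is obtained from \cite{hls};
\item that $\bT$ commutes with the Frobenius functor and preserves reduced modules.
\end{enumerate}
None of these is used above, and the only price is Lemma \ref{key lem}.

Our proof that $\U_n \subseteq \V_n$ is adapted from Kuhn's. He tests a simple object against the map $M \ra \Sigma\Omega M$, and shows for reduced $M$ that $\bT^n\Omega M = 0$ forces $\bT^nM$ into degree $0$ \cite[Lem.~5.5]{kuhn}. Passing to the last $\Omega^sM$ outside $\B$ is what removes the need for reduced modules. In the other inclusion, bounding length by means of an exact functor is a standard device.

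The calculation in Lemma \ref{key lem} is a variant of the classical proof that $P^j$ is decomposable unless $j$ is a power of $p$ \cite{se}. That small reduced modules resemble $F(1)$, and live in the degrees where it does, is well known: see \cite{fs}, \cite{k95}, and the summary in \cite[\S2]{cgps}.

Finally, the Krull filtration at $p=2$ is treated in Lurie's notes \cite{lurie}, and \cite[\S2]{cs} reports a proof of Theorem \ref{main thm} in Nguyen The Cuong's thesis. We have not been able to compare our argument with these two in detail, and its formal steps may overlap with theirs.
\end{rem}

\section{Proof of Theorem \ref{quotient thm}} \label{quotient sec}

Let $\Sigma_n$ permute the factors of $\bH^{\otimes n}$, with the usual signs. Its action on $\bT^nM$ is defined by the following rule: if $f: \bT^nM \ra Y$ is adjoint to $g: M \ra Y \otimes \bH^{\otimes n}$, then $f\sigma^{-1}$ is adjoint to $(1 \otimes \sigma)g$. So, when $\Sigma_n$ acts on $Y$, the map $f$ is equivariant exactly when $g$ takes values in the invariants of the diagonal action.

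We identify $F(1)$ with the submodule of $H$ generated by $H^1$. It is spanned by $H^1$ and the $y^{p^k}$, and so it is the kernel of the reduced coproduct $\bH \ra \bH \otimes \bH$.

Of the two lemmas below, the first gives the adjunction and the second computes its counit.

\begin{lem} \label{primitive lem}
If $M \in \U_n$, then every map $g: M \ra Y \otimes \bH^{\otimes n}$ in $\U$ takes values in $Y \otimes F(1)^{\otimes n}$.
\end{lem}

\begin{lem} \label{regular lem}
Let $N \in \U_0$ and $X = N \otimes F(1)^{\otimes n}$. For $\sigma \in \Sigma_n$, let $e_\sigma: \bT^nX \ra N$ be adjoint to $1 \otimes \sigma: X \ra N \otimes \bH^{\otimes n}$. Then
$$(e_\sigma): \bT^nX \ra \prod_{\sigma \in \Sigma_n}N$$
is an isomorphism.
\end{lem}

\begin{proof}[Proof of Lemma \ref{primitive lem}]
Follow $g$ by the reduced coproduct on the $i$th factor $\bH$. The resulting map $M \ra Y \otimes \bH^{\otimes (n+1)}$ is zero, because $\bT^{n+1}M = 0$. So the image of $g$ lies in $Y \otimes \bH^{\otimes (i-1)} \otimes F(1) \otimes \bH^{\otimes (n-i)}$ for every $i$. These subspaces intersect in $Y \otimes F(1)^{\otimes n}$.
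\end{proof}

\begin{proof}[Proof of Lemma \ref{regular lem}]
Since $\bT N = 0$, we have $T^nN = N$, with unit $z \mapsto z \otimes 1$. Since $\Hom_{\U}(F(1),Y \otimes H^{\otimes n}) = Y^1 \oplus (Y^0)^{\oplus n}$, we have
$$T^nF(1) = W_0 \oplus W_1 \oplus \dots \oplus W_n,$$
with $W_0 = F(1)$ and $W_i = \Z/p$ for $i>0$. The $0$th component of the unit is $u \mapsto u \otimes 1$, and the $i$th includes $F(1)$ in the $i$th factor of $H^{\otimes n}$. By Theorem \ref{lannes thm}(b),
$$T^nX = \bigoplus_\alpha X_\alpha, \qquad X_\alpha = N \otimes W_{\alpha(1)} \otimes \dots \otimes W_{\alpha(n)},$$
where $\alpha$ runs over the functions $\{1,\dots,n\} \ra \{0,\dots,n\}$. The unit of $X$ is the product of the units just described.

Split $H^{\otimes n} = \bigoplus_S H_S$ over the subsets $S \subseteq \{1,\dots,n\}$, where $H_S$ has $\bH$ in the places belonging to $S$ and $\Z/p$ in the others. The $\alpha$ component of the unit lands in $X_\alpha \otimes H_S$, with $S$ the set of nonzero values of $\alpha$. The isomorphism
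$$\bigoplus_\alpha \Hom_{\U}(X_\alpha,Y) \ra \bigoplus_S \Hom_{\U}(X,Y \otimes H_S)$$
is therefore a direct sum of isomorphisms, one for each $S$. Take $S = \{1,\dots,n\}$, so that $H_S = \bH^{\otimes n}$. The corresponding $\alpha$ are the permutations $\sigma$. For these, $X_\sigma = N$ and the component of the unit is $1 \otimes \sigma$. Yoneda's lemma finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quotient thm}]
By Theorem \ref{main thm}, $\bT^n$ is an exact functor from $\U_n$ to $\Sigma_n\text{--}\U_0$ with kernel $\U_{n-1}$. Given $N \in \Sigma_n\text{--}\U_0$, let $\Sigma_n$ act diagonally on $X = N \otimes F(1)^{\otimes n}$. Lemma \ref{regular lem} shows that $\bT^{n+1}X = 0$, so $X^{\Sigma_n} \in \U_n$. For $M \in \U_n$, Lemma \ref{primitive lem} gives
$$\Hom_{\Sigma_n\text{--}\U_0}(\bT^nM,N) = \Hom_{\U}(M,(N \otimes \bH^{\otimes n})^{\Sigma_n}) = \Hom_{\U}(M,X^{\Sigma_n}).$$
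This is the asserted adjunction. Its counit is the restriction of $e = e_{\mathrm{id}}$ to $\bT^n(X^{\Sigma_n})$, and by \S\ref{abelian sec} it remains to see that this is an isomorphism.

Let $\sigma_*$ be the automorphism of $\bT^nX$ induced by the action of $\sigma$ on $X$. By exactness, $\bT^n(X^{\Sigma_n})$ is the submodule fixed by all the $\sigma_*$. We have $e\sigma_* = \sigma e_\sigma$, both sides being adjoint to $\sigma \otimes \sigma$. By Lemma \ref{regular lem}, the map $z \mapsto (e\sigma_*z)_\sigma$ is thus an isomorphism $\bT^nX \ra \prod_\sigma N$. Under it, $\tau_*$ sends $(z_\sigma)_\sigma$ to $(z_{\sigma\tau})_\sigma$. So the fixed submodule is the diagonal, which $e$ maps isomorphically onto $N$.
\end{proof}

\begin{rem}
The plan of this proof, and the computation of the counit, are those of \cite[\S7]{kuhn}. The simplification is in Lemma \ref{primitive lem}. Kuhn obtains the corresponding fact from a formula for the Krull filtration of a tensor product, proved using polynomial functors and the classification of injectives. The connection between the coproduct of $H$ and its Krull filtration is in \cite[\S6]{kuhn}, following \cite{hls}.
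\end{rem}

\end{document}
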